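\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rex}{rex}

\title{The minimum rank of higher inclusion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rex(n,t,r,s)$ be the largest size of an $r$-graph on $n$ vertices whose inclusion matrix against $s$-sets has rank at most $\binom ns-t$. Grosu, Person and Szab\'o determined it for large $n$ and $t\le c_0n$. We prove a recursion of Kruskal--Katona type that applies to all $t$. For fixed $r>s$ and large $n$, it gives $\rex(n,t,r,s)$ explicitly for all but $O(n^{s-2})$ of the values $0\le t\le\binom ns$. It reduces the remaining values, and the minimum rank problem of Frankl and Tokushige, to finitely many constants. In particular, the formula of Grosu, Person and Szab\'o holds up to $t=n-2r+s-1$ and fails at the next value. For $t=1$ we determine the function for every $n$, by proving an exact Schwartz--Zippel lemma on Boolean slices.
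\end{abstract}
\maketitle

\section{Introduction}

The $s$-shadow of a family of $r$-sets consists of the $s$-sets lying in some member. The Kruskal--Katona theorem \cite{Kat,Kru} says that, among families of a given size, initial segments of the colex order have the smallest shadows. Recall that every positive integer $k$ has a unique \emph{cascade form}
\begin{equation}\label{eq:cascade}
k=\binom{k_s}{s}+\binom{k_{s-1}}{s-1}+\dots+\binom{k_u}{u},\qquad k_s>\dots>k_u\ge u\ge1 .
\end{equation}
In these terms, the largest family of $r$-sets with an $s$-shadow of size at most $k$ has $\sum_{i=u}^s\binom{k_i}{i+r-s}$ members. This paper is about the linear-algebraic version of that statement.

We write $|G|$ for the number of edges of an $r$-graph $G$, and $K_n^r$ for the complete $r$-graph on $[n]$. The \emph{higher inclusion matrix} $M_s^r(G)$ has a row for each edge $e$ and a column for each $s$-set $S$ of vertices. Its entry is $1$ if $S\subseteq e$ and $0$ otherwise. Ranks are over $\mathbb R$ unless stated otherwise. The rank is at most the size of the $s$-shadow, and for complete hypergraphs it is known.

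\begin{theorem}[Gottlieb \cite{Got}]\label{thm:gottlieb}
If $r\ge s\ge0$ and $n\ge r+s$, then $\rk M_s^r(K_n^r)=\binom ns$.
\end{theorem}

Frankl and Tokushige \cite{FT} asked for the function $\rho_{r,s}$ below. It is convenient to have its inverse as well:
\[
\rho_{r,s}(m)=\min\{\rk M_s^r(G):|G|=m\},\qquad
\mu_{r,s}(k)=\sup\{|G|:\rk M_s^r(G)\le k\}.
\]
Here the number of vertices is unrestricted. Keevash \cite{Kee} proved that $\rho_{r,s}(\binom xr)\ge\binom xs$ for large real $x$. He also observed that colex segments are not always optimal: the $4$-cycle has rank $3$, and it can be planted in the link of a vertex of a large hypergraph. The case $s=1$ was solved by Ahlswede, Aydinian and Khachatrian.

\begin{theorem}[\cite{AAK}]\label{thm:aak}
For $w\ge2$,
\[
\mu_{w,1}(k)=\begin{cases}
\binom kw & \text{if } k\ge 2w,\\
2^{2w-k}\binom{2(k-w)}{k-w} & \text{if } w+1<k<2w,\\
2^{k-1} & \text{if } 1\le k\le w+1 .
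\end{cases}
\]
\end{theorem}

Grosu, Person and Szab\'o \cite{GPS} introduced the \emph{rank-extremal function} $\rex(n,t,r,s)$, the largest size of an $r$-graph $G$ on $[n]$ with $\rk M_s^r(G)\le\binom ns-t$. The $r$-graphs attaining it are \emph{rank-extremal}. Take $t$ distinct $s$-sets with $s-1$ common elements, and let $G(n,t,r,s)$ consist of the $r$-sets containing none of them.

\begin{theorem}[\cite{GPS}]\label{thm:gps}
For $r>s\ge1$ there are $c_0>0$ and $n_0$ such that, for $n\ge n_0$ and $1\le t\le c_0n$,
\begin{equation}\label{eq:gps}
\rex(n,t,r,s)=\binom nr-\binom{n-s+1}{r-s+1}+\binom{n-s+1-t}{r-s+1},
\end{equation}
and $G(n,t,r,s)$ is the only rank-extremal $r$-graph up to isomorphism.
\end{theorem}

They showed that \eqref{eq:gps} fails at $t=n-r-1$, asked for the best $c_0$, and left larger $t$ open. Their case $t=1$ answers, for large $n$, a question of Keevash \cite{Add}: does $M_s^r(K_n^r)$ keep its rank when fewer than $\binom{n-s}{r-s}$ rows are deleted? Plaza and Xiang \cite{PX} later proved that, for $s<r\le n/2$, deleting at most $(n-1)/r$ rows preserves the rank over every field.

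\section{New Results}

For given $s$, call an $r$-graph \emph{extremal} if every $r$-graph with more edges has an inclusion matrix of larger rank. Our main result is the following.

\begin{theorem}\label{thm:main}
For $r>s\ge1$ there is a constant $A=A(r,s)$ such that the following hold.
\begin{itemize}
\item[(i)] If $a\ge A$, $0\le m\le\binom a{r-1}$ and $0\le j<\binom a{s-1}$, then
\[
\rho_{r,s}\left(\tbinom ar+m\right)=\tbinom as+\rho_{r-1,s-1}(m),\qquad
\mu_{r,s}\left(\tbinom as+j\right)=\tbinom ar+\mu_{r-1,s-1}(j).
\]
\item[(ii)] For such $a$ and $j$, every extremal $r$-graph of rank $\binom as+j$ contains $K_a^r$.
\item[(iii)] If $n\ge A$, then $\rex(n,t,r,s)=\mu_{r,s}\left(\binom ns-t\right)$ for all $0\le t\le\binom ns$.
\end{itemize}
\end{theorem}

Iterating the recursion gives a Kruskal--Katona theorem for the rank.

\begin{corollary}\label{cor:cascade}
Let $d=r-s$ and $n\ge A$, and write $k=\binom ns-t>0$ in the form \eqref{eq:cascade}. Suppose that $k_i\ge A$ for every index $i\ge2$ that occurs. Then
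\[
\rex(n,t,r,s)=\begin{cases}
\sum_{i=u}^s\binom{k_i}{i+d}&\text{if }u\ge2,\\[3pt]
\sum_{i=2}^s\binom{k_i}{i+d}+\mu_{d+1,1}(k_1)&\text{if }u=1,
\end{cases}
\]
where $\mu_{d+1,1}$ is given by Theorem~\ref{thm:aak}. If $u\ge2$ or $k_1\ge2d+3$, then the colex initial segment is the only rank-extremal $r$-graph up to isomorphism.
\end{corollary}

The hypothesis excludes only $O(n^{s-2})$ values of $t$. For these, the recursion stops at one of the finitely many numbers $\mu_{d+i,i}(j)$ with $2\le i\le s$ and $j<\binom Ai$. Thus, for fixed $r$ and $s$, the problem of Frankl and Tokushige becomes a finite computation. We do not evaluate these numbers; see Section~\ref{sec:remarks}.

The corollary also gives the exact range of Theorem~\ref{thm:gps}.

\begin{theorem}\label{thm:tight}
Let $r>s\ge1$ and let $n$ be sufficiently large. Then \eqref{eq:gps} holds for $1\le t\le n-2r+s-1$ and fails for $t=n-2r+s$. The rank-extremal $r$-graph is unique for $1\le t\le n-2r+s-2$, but not for $t=n-2r+s-1$.
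\end{theorem}

For $t=1$ we do not need $n$ to be large. Identify $r$-sets with their characteristic vectors, and put
\[
\delta(n,r,s)=\begin{cases}
\binom{n-s}{r-s}&\text{if }n>2r,\\[2pt]
2\binom{2r-s-1}{r}&\text{if }n=2r,\\[2pt]
\binom{n-s}{r}&\text{if }n<2r.
\end{cases}
\]

\begin{theorem}\label{thm:resilience}
Let $r>s\ge1$ and $n\ge r+s$. A polynomial of degree at most $s$, with coefficients in any abelian group, either vanishes on $\binom{[n]}r$ or is non-zero on at least $\delta(n,r,s)$ of its elements. This bound is best possible. Consequently, deleting fewer than $\delta(n,r,s)$ rows of $M_s^r(K_n^r)$ preserves its rank over every field, and
\[
\rex(n,1,r,s)=\tbinom nr-\delta(n,r,s).
\]
\end{theorem}

So Keevash's question has a positive answer exactly when $n\ge2r+1$, and in that range the bound of \cite{PX} improves to the optimal $\binom{n-s}{r-s}-1$. Theorem~\ref{thm:resilience} is also the exact form of a result of Amireddy, Behera, Srinivasan and Sudan \cite{ABSS}. For $r\le n/2$ and $s\le r^{\varepsilon}$, with an absolute constant $\varepsilon>0$, they proved the lower bound $(1-r^{-\varepsilon})(r/n)^s\binom nr$ by spectral methods.

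Section~\ref{sec:res} contains the proof of Theorem~\ref{thm:resilience}. Theorem~\ref{thm:main} and Corollary~\ref{cor:cascade} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:tight} in Section~\ref{sec:tight}.

\section{Resilience of the rank}\label{sec:res}

Let $V$ be an $n$-set and $f$ a function from $\binom Vr$ to an abelian group. Write $|f|$ for the number of sets on which $f$ is non-zero. Given a set $R$ of size $r-h$ and pairs $\{a_1,b_1\},\dots,\{a_h,b_h\}$, all disjoint, we call
\[
\sum_{I\subseteq[h]}(-1)^{|I|}f\bigl(R\cup\{a_i:i\in I\}\cup\{b_i:i\notin I\}\bigr)
\]
an \emph{$h$-th difference} of $f$. Such signed cubes are classical in design theory \cite{GJ}, and cubes in the slice are also used in \cite{ABSS}.

We write $\deg f\le s$ if all $(s+1)$-th differences vanish. Thus $\deg f\le-1$ means that $f=0$, and $\deg f\le0$ means that $f$ is constant. A polynomial of degree at most $s$ satisfies $\deg f\le s$, because each of its monomials misses one of the $s+1$ pairs.

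For $i\in V$, define $f^i_0(e)=f(e)$ and $f^i_1(e)=f(e\cup\{i\})$ on subsets of $V\setminus\{i\}$. For two vertices $i,j$, define $f_{00},f_{01},f_{10},f_{11}$ on subsets of $V\setminus\{i,j\}$ in the same way, the first index referring to $i$.

\begin{observation}\label{obs}
Let $s\ge0$ and $\deg f\le s$.
\begin{itemize}
\item[(i)] The functions $f^i_0$, $f^i_1$ and $e\mapsto f(V\setminus e)$ have degree at most $s$.
\item[(ii)] $\deg(f_{10}-f_{01})\le s-1$.
\item[(iii)] If $f^i_0=0$ and $n>r+s$, then $\deg f^i_1\le s-1$. If $f^i_1=0$ and $r>s$, then $\deg f^i_0\le s-1$.
\end{itemize}
\end{observation}

\begin{proof}
Parts (i) and (ii) are immediate. For (iii), an $s$-th difference of $f_1^i$ involves $r-1+s<n-1$ vertices. Pairing $i$ with an unused vertex turns it into an $(s+1)$-th difference of $f$, and the new terms are zero. For $f_0^i$, pair $i$ with a vertex of $R$ instead.
\end{proof}

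\begin{lemma}\label{lem:distance}
If $0\le s\le r$, $n\ge2r+1$, $f\ne0$ and $\deg f\le s$, then $|f|\ge\binom{n-s}{r-s}$.
\end{lemma}

\begin{proof}
We use induction on $n$. The cases $s=0$ and $s=r$ are trivial, so let $1\le s<r$. If some $f_0^i$ is zero, apply the induction hypothesis to $f_1^i$, which has degree at most $s-1$. So assume that every $f_0^i$ is non-zero. If $n\ge2r+2$, then
\[
(n-r)|f|=\sum_i|f_0^i|\ge n\binom{n-1-s}{r-s}\ge(n-r)\binom{n-s}{r-s}.
\]
From now on let $n=2r+1$.

\medskip\noindent\textbf{Case 1:} $f_{10}=f_{01}=0$ for some pair $i,j$.

Then $f_{00}\ne0$. Observation~\ref{obs}(iii), applied to $f_0^i$ and $f_1^i$, shows that $f_{00}$ and $f_{11}$ have degree at most $s-1$. By taking complements, we view $f_{00}$ as a function on the $(r-1)$-subsets of a $(2r-1)$-set. If $f_{11}\neq0$, induction gives
\[
|f|=|f_{00}|+|f_{11}|\ge\binom{2r-s}{r-s}+\binom{2r-s}{r-s-1}=\binom{n-s}{r-s}.
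\]
If $f_{11}=0$, then $f_1^i=0$, and two applications of Observation~\ref{obs}(iii) give $\deg f_{00}\le s-2$. Hence $s\ge2$ and $|f|\ge\binom{2r+1-s}{r+1-s}\ge\binom{n-s}{r-s}$.

\medskip\noindent\textbf{Case 2:} there is no such pair.

Write $i\sim j$ if $f$ is invariant under exchanging $i$ and $j$. This is an equivalence relation, and for $i\ne j$ it says that $f_{10}=f_{01}$.

Suppose that some class has more than $n-s$ elements. Then $f(e)$ depends only on $e\cap T$, for some set $T$ of size $h<s$. So, for some $0\le h'\le h$,
\[
|f|\ge\binom{n-h}{r-h'}\ge\binom{n-h}{r-h}\ge\binom{n-s}{r-s},
\]
where we used $r\le n-r$.

Otherwise there are at least $s(n-s)$ inequivalent pairs. Indeed, either some class has size between $s$ and $n-s$, or every vertex is inequivalent to more than $n-s$ others, and $n/2\ge s$. Let $N_{ij}=|f_{10}|+|f_{01}|$. By induction,
\begin{align*}
N_{ij}&\ge|f_{10}-f_{01}|\ge\alpha:=\binom{n-s-1}{r-s}&&\text{if }i\not\sim j,\\
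N_{ij}&=2|f_{10}|\ge\beta:=2\binom{n-s-2}{r-s-1}&&\text{if }i\sim j.
\end{align*}
Here $\beta=\frac{2(r-s)}{n-s-1}\alpha\le\alpha$. Each $r$-set splits $r(n-r)$ pairs, and there are at least $s(n-s)+\binom{n-s}2$ pairs in all. Therefore
\[
r(n-r)|f|=\sum_{\{i,j\}}N_{ij}\ge s(n-s)\alpha+\binom{n-s}2\beta=r(n-s)\alpha=r(n-r)\binom{n-s}{r-s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resilience}]
For $n>2r$ the bound is Lemma~\ref{lem:distance}, and for $n<2r$ it follows by taking complements. Let $n=2r$ and fix a vertex $i$. Up to complementation, both $f_0^i$ and $f_1^i$ are functions on $\binom{[2r-1]}{r-1}$. If both are non-zero, each contributes at least $\binom{2r-s-1}{r}$. Otherwise the non-zero one has degree at most $s-1$, and $|f|\ge\binom{2r-s}r\ge2\binom{2r-s-1}r$.

In the three cases $n>2r$, $n=2r$ and $n<2r$, equality is attained by
\[
\prod_{i\le s}x_i,\qquad \prod_{i\le s+1}x_i-\prod_{i\le s+1}(x_i-1),\qquad\prod_{i\le s}(1-x_i),
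\]
respectively.

Over any field, the column space of $M_s^r(K_n^r)$ consists of polynomials of degree at most $s$. Deleting rows lowers the rank exactly when some non-zero vector of this space is supported on the deleted rows. This proves the resilience statement. Over $\mathbb R$ the column space contains all polynomials of degree at most $s$: for $|T|\le s$, the sum of the columns $S\supseteq T$ equals $\binom{r-|T|}{s-|T|}\prod_{i\in T}x_i$. Together with Theorem~\ref{thm:gottlieb}, this gives $\rex(n,1,r,s)$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Fix $d=r-s\ge1$. We let $r\ge d$ vary, always with $s=r-d$. For an $r$-graph $G$, write $\rk G=\rk M^r_{r-d}(G)$, and put $\rho_r=\rho_{r,r-d}$. Thus $\rho_d(m)=\min\{m,1\}$. We also set $\rho_{d-1}=0$.

The function $\rho_r$ is non-decreasing. Disjoint unions show that it is subadditive, and in particular $\rho_r(m+1)\le\rho_r(m)+1$. Hence $G$ is extremal if and only if $\rk G=\rho_r(|G|)<\rho_r(|G|+1)$.

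For a vertex $v$, let $G-v$ consist of the edges avoiding $v$, and let $G/v=\{e\setminus\{v\}:v\in e\in G\}$ be the link of $v$. Both have vertex set $V(G)\setminus\{v\}$. For $r>d$ the inclusion matrix is block triangular, which gives Keevash's inequality \cite{Kee}
\begin{equation}\label{eq:split}
\rk G\ge\rk(G-v)+\rk(G/v).
\end{equation}
Equality holds if $G-v$ is complete on at least $r+s$ vertices, since the block of $G-v$ then has full column rank.

As in \cite{Kee,GPS}, we delete vertices one at a time and apply \eqref{eq:split}. The difficulty is that $\rho_r(m)$ is unknown for small $m$, while links can have any size. We avoid needing these values by proving the following statements together.

\begin{proposition}\label{prop}
For every $r\ge d$ there is $A_r\ge2r+1$ such that the following hold for all $a\ge A_r$.
\begin{itemize}
\item[(a)] $\rho_r(\binom ar+m)=\binom as+\rho_{r-1}(m)$ for $0\le m\le\binom a{r-1}$.
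\item[(b)] For every $m\le\binom ar$, some $r$-graph on $a$ vertices has $m$ edges and rank $\rho_r(m)$.
\item[(c)] $\rho_r(x+y)\le\rho_r(x)+\rho_{r-1}(y)$ whenever $x\ge\binom ar$, $y\ge0$, and some integer $n$ satisfies $x+y\le\binom nr$ and $(n-r)y\le rx$.
\item[(d)] Every extremal $r$-graph $G$ with $\binom ar\le|G|<\binom{a+1}r$ contains $K_a^r$.
\item[(e)] In an extremal $r$-graph on $a+1$ vertices that is not complete, every vertex lies in a non-edge.
\end{itemize}
\end{proposition}

The main tool is an analogue of the additivity of the Kruskal--Katona function. We obtain it from symmetry and the standard uncrossing technique for submodular functions.

\begin{lemma}\label{lem:exchange}
Suppose that $a\ge2r+1$ and that \textup{(b)} holds for $r$ and $a$. Let $N=\binom ar$ and $0\le x,y\le N$.
\begin{itemize}
\item[(i)] $\rho_r(x)\ge\binom as x/N$.
\item[(ii)] If $z=x+y-N\ge0$, then $\rho_r(x)+\rho_r(y)\ge\binom as+\rho_r(z)$.
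\item[(iii)] The inequality in \textup{(ii)} is strict if $x,y<N$ and $\rho_r(z+1)>\rho_r(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega=\binom{[a]}r$. By (b), there are $X,Y\subseteq\Omega$ of sizes $x,y$ and ranks $\rho_r(x),\rho_r(y)$.

(i) Take $\binom as$ members of $\Omega$ with independent rows, and apply a random permutation of $[a]$. On average $\binom asx/N$ of them land in $X$.

(ii) For a permutation $\pi$ of $[a]$, replace $(X,Y)$ by $(X\cup\pi Y,\,X\cap\pi Y)$. This preserves $|X|+|Y|$, and by submodularity it does not increase $\rk X+\rk Y$. While $X\ne\Omega$ we have $Y\neq\emptyset$, so we can choose $\pi$ to enlarge $X$. The process ends with $X=\Omega$ and $|Y|=z$.

(iii) Suppose that equality holds. Consider the pairs of proper subsets $X,Y$ of $\Omega$ with $|X|+|Y|=N+z$ and $\rk X+\rk Y\le\binom as+\rho_r(z)$, and choose one with $|X|$ maximal.

Since $N>\binom as$, some row of $M_s^r(K_a^r)$ is spanned by the others, and by symmetry every row is. So $|X|=N-1$ would give $\rk X+\rk Y\ge\binom as+\rho_r(z+1)$, which is too large. Hence there are distinct $e,e'\in\Omega\setminus X$.

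Join two members of $\Omega$ if they share exactly $|e\cap e'|$ elements. As $a\ge2r+1$, any two sets differing in one element have a common neighbour, so this graph is connected. Some edge therefore joins $Y$ to $\Omega\setminus Y$, and so there is $\pi$ with $e\in\pi Y$ and $e'\notin\pi Y$. The pair $(X\cup\pi Y,\,X\cap\pi Y)$ contradicts the choice of $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
We use induction on $r$. For $r=d$ everything is immediate, since only empty $d$-graphs are extremal. Let $r>d$. We write (a$'$)--(e$'$) for the statements for $r-1$. Choose $b>\max\{A_{r-1},2r\}$ such that
\begin{equation}\label{eq:b}
\binom p{r-1}\ge r\binom{A_{r-1}}{r-1}\quad\text{and}\quad\binom p{r-1}>2r\binom{p+r}{r-2}\qquad\text{for all }p\ge b.
\end{equation}
For $p\ge b$ and $0\le m\le\binom p{r-1}$, define
\[
\phi\left(\tbinom pr+m\right)=\tbinom ps+\rho_{r-1}(m).
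\]
This is consistent at the endpoints, because $\rho_{r-1}(\binom p{r-1})=\binom p{s-1}$ by (a$'$). Add to $K_p^r$ one new vertex whose link is given by (b$'$). By the equality case of \eqref{eq:split}, this construction shows that $\rho_r\le\phi$.

\begin{claim}\label{cl:step}
If $x\ge\binom br$, $y\ge0$, $x+y\le\binom nr$ and $(n-r)y\le rx$, then $\phi(x+y)\le\phi(x)+\rho_{r-1}(y)$.
\end{claim}

\begin{proof}
Write $x=\binom pr+x'$ with $0\le x'<N:=\binom p{r-1}$. If $x'+y\le N$, the claim is the subadditivity of $\rho_{r-1}$. Otherwise $x+y>\binom{p+1}r$, so $n\ge p+2$ and $(p+2-r)y\le rx$. Put $y'=y-N$ and $z=x'+y'$. Since $r\binom pr=(p+1-r)N$, we get
\begin{equation}\label{eq:key}
(p+2-r)y'\le rx'-N<(r-1)x'.
\end{equation}
In particular $y'<\binom p{r-2}$ and $z<\binom{p+1}{r-1}$. Thus $\phi(x+y)=\binom{p+1}s+\rho_{r-1}(z)$, and the claim reads
\begin{equation}\label{eq:goal}
\tbinom p{s-1}+\rho_{r-1}(z)\le\rho_{r-1}(x')+\rho_{r-1}(y).
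\end{equation}
For $y\le N$ this is Lemma~\ref{lem:exchange}(ii). For $y>N$, inequalities \eqref{eq:key} and \eqref{eq:b} give $x'\ge N/r\ge\binom{A_{r-1}}{r-1}$. So (c$'$) applies to $x'$ and $y'$ with $p+1$ in place of $n$, and gives $\rho_{r-1}(z)\le\rho_{r-1}(x')+\rho_{r-2}(y')$. Since $\rho_{r-1}(y)=\binom p{s-1}+\rho_{r-2}(y')$ by (a$'$), this is \eqref{eq:goal}.
\end{proof}

Let $G$ be an $r$-graph on $n$ vertices with $|G|\ge\binom br$. Put $G_n=G$. For $i=n,n-1,\dots$, let $v_i$ be a vertex of minimum degree in $G_i$, and put
\[
G_{i-1}=G_i-v_i,\qquad L_i=G_i/v_i,\qquad m_i=|G_i|,\qquad \ell_i=|L_i|.
\]
Then
\begin{equation}\label{eq:degree}
\ell_i\le\frac ri m_i,\qquad\text{that is,}\qquad(i-r)\ell_i\le rm_{i-1}.
\end{equation}
It follows that the density $m_i/\binom ir$ is non-increasing in $i\ge r$. If $G_p$ is complete for some $p\ge b$, then \eqref{eq:split} and Claim~\ref{cl:step} give
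\begin{equation}\label{eq:chain}
\rk G\ge\binom ps+\sum_{i>p}\rk L_i\ge\phi(m_p)+\sum_{i>p}\rho_{r-1}(\ell_i)\ge\phi(|G|).
\end{equation}
The next claim deals with the other possibility.

\begin{claim}\label{cl:gain}
There is $m^*\ge\binom br$ such that $\rk G>\phi(|G|)$ whenever $|G|\ge m^*$ and $G_b$ is not complete.
\end{claim}

\begin{proof}
Define $\theta\in(0,1)$ by $\theta^{r(r-1)}=1-1/\binom br$, and fix $\eta\in(\theta,1)$. Let $\xi_i=(r!\,m_i)^{1/r}$. For $i\ge b$ the density of $G_i$ is at most $\theta^{r(r-1)}$, so $\xi_i\le\theta^{r-1}i$. With $q=\lceil\theta\xi_i\rceil+r$, inequality \eqref{eq:degree} gives
\[
\ell_i\le\frac{\xi_i^r}{i\,(r-1)!}\le\frac{(\theta\xi_i)^{r-1}}{(r-1)!}\le\binom q{r-1}.
\]
Also $m_{i-1}\ge(1-r/\xi_i)m_i$. Hence there is $M\ge\binom br$, independent of $G$, such that $A_{r-1}\le q\le\eta\xi_{i-1}$ whenever $m_i>M$. For these $i$, Lemma~\ref{lem:exchange}(i) yields
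\[
\rk L_i\ge\ell_i\binom q{s-1}\Big/\binom q{r-1}\ge\frac{(r-1)!}{(s-1)!}\,\ell_i\,(\eta\xi_{i-1})^{-d}.
\]
The function $g(m)=(r!\,m)^{s/r}/s!$ is concave, and $g'(m_{i-1})=\frac{(r-1)!}{(s-1)!}\xi_{i-1}^{-d}$. Therefore
\[
\rk L_i\ge\eta^{-d}\bigl(g(m_i)-g(m_{i-1})\bigr).
\]
Summing with \eqref{eq:split}, we get $\rk G\ge\eta^{-d}(g(|G|)-g(M))$. On the other hand, $\phi(m)\le\binom{p+1}s$ for $\binom pr\le m<\binom{p+1}r$, so $\phi(m)\le(1+o(1))g(m)$. As $\eta^{-d}>1$, the claim follows.
\end{proof}

We conclude that $\rho_r(m)=\phi(m)$ for $m\ge m^*$. Set $A_r=rm^*$. Then (a) holds, and (c) is Claim~\ref{cl:step}. Part (b) follows from the construction above when $m\ge m^*$. When $m<m^*$, it holds because $m$ edges cover fewer than $A_r$ vertices.

\medskip\noindent\emph{Proof of} (d).
Let $G$ be extremal with $\binom ar\le|G|<\binom{a+1}r$. By Claim~\ref{cl:gain}, $G_b$ is complete. Let $p\ge b$ be maximal such that $G_p$ is complete, and suppose for a contradiction that $p<a$. Equality holds throughout \eqref{eq:chain}, so
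\begin{equation}\label{eq:equal}
\rk L_j=\rho_{r-1}(\ell_j)=\phi(m_j)-\phi(m_{j-1})\qquad\text{for all }j>p.
\end{equation}
For $j>p$ the hypergraph $G_j$ is not complete, so Claim~\ref{cl:step} also applies to $m_{j-1}+1$ and $\ell_j$, with $j$ in place of $n$. With \eqref{eq:equal} it gives
\[
\phi(m_{j-1}+1)-\phi(m_{j-1})\ge\phi(m_j+1)-\phi(m_j).
\]
Since $G$ is extremal, we obtain
\begin{equation}\label{eq:jump}
\phi(m_j+1)>\phi(m_j)\qquad\text{for all }j\ge p.
\end{equation}
For $j=p+1$, \eqref{eq:equal} and \eqref{eq:jump} show that $L_{p+1}$ is extremal.

Let $i$ be minimal with $m_i\ge\binom{p+1}r$. Then $i\ge p+2$. Put $x=m_{i-1}$ and $y=\ell_i$, and define $N,x',y',z$ as in Claim~\ref{cl:step}. Then $z\ge0$ and \eqref{eq:key} holds. By \eqref{eq:equal} we have equality in \eqref{eq:goal}, and by \eqref{eq:jump} we have $\rho_{r-1}(z+1)>\rho_{r-1}(z)$. Lemma~\ref{lem:exchange}(iii) now forces $y\ge N$.

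We show that $i=p+2$. From $(i-r)N\le rx<(p+1)N$ we get $i\le p+r$. If $i\ge p+3$, then $\ell_{p+1}+\ell_{p+2}\le x'<N$. So one of $v_{p+1},v_{p+2}$ has degree less than $N/2+r\binom{p+r}{r-2}$ in $G_i$. By \eqref{eq:b} this is less than $N\le y$, contradicting the choice of $v_i$. Hence $i=p+2$ and $x'=\ell_{p+1}$.

Next we show that $L_i$ is extremal. As $L_{p+1}$ is extremal and not complete, its rank is less than $\binom p{s-1}$. Theorem~\ref{thm:gottlieb} and Lemma~\ref{lem:distance} then give
\[
N-x'\ge\binom{p-s+1}d\ge p+2-r.
\]
So \eqref{eq:key} improves to $(p+2-r)(y'+1)\le(r-1)x'$. We still have $x'\ge N/r$, $y'+1\le\binom p{r-2}$ and $z+1\le\binom{p+1}{r-1}$. Thus (c$'$) and (a$'$) apply as in Claim~\ref{cl:step}, and give
\[
\tbinom p{s-1}+\rho_{r-1}(z+1)\le\rho_{r-1}(x')+\rho_{r-1}(y+1).
\]
Comparing this with the equality in \eqref{eq:goal}, we find $\rho_{r-1}(y+1)>\rho_{r-1}(y)=\rk L_i$, as required.

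We finish with a degree comparison similar to one in \cite{GPS}. The link $L_i$ has $p+1$ vertices, and by (d$'$) it contains $K_p^{r-1}$. So there is a vertex $w$ of $G_{p+1}$ that lies in every non-edge of $G_i$ through $v_i$. Moreover, $w$ lies in a non-edge of $G_{p+1}$. For $w=v_{p+1}$ this follows from the maximality of $p$, and otherwise from (e$'$) applied to $L_{p+1}$. Thus $w$ lies in more non-edges of $G_i$ than $v_i$ does, contradicting the choice of $v_i$.

\medskip\noindent\emph{Proof of} (e).
Let $G$ be extremal and not complete on $a+1$ vertices, and suppose that every $r$-set through $w$ is an edge. Then $M_s^r(G)$ contains $M_s^{r-1}(K_a^{r-1})$, so $\rk G\ge\binom as$. Extremality gives $|G|\ge\binom ar$. By (d), $G-v$ is complete for some vertex $v$. All non-edges contain $v$, so $v\ne w$. By (a) and the equality case of \eqref{eq:split}, the link $G/v$ is extremal. It is not complete, but contains every $(r-1)$-set through $w$. This contradicts (e$'$).
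\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A=A_r$, and note that $A_r>A_{r-1}>\cdots$. The first formula in (i) is (a). The second follows by inversion, as $j<\binom a{s-1}=\rho_{r-1}(\binom a{r-1})$. Part (ii) follows from (i) and (d). Part (iii) follows from (b), since $\mu_{r,s}(\binom ns)=\binom nr$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cascade}]
The formula follows by iterating Theorem~\ref{thm:main}(i). For uniqueness, we show by induction on $s$ that an extremal $r$-graph $G$ of rank $k$ without isolated vertices is isomorphic to a colex initial segment.

Let $s=1$, so that $k\ge2r+1$ and $|G|=\binom kr$. If $G$ had more than $k$ vertices, then a vertex $v$ of minimum degree would satisfy
\[
|G-v|\ge\Bigl(1-\frac r{k+1}\Bigr)\binom kr>\binom{k-1}r=\mu_{r,1}(k-1).
\]
This is impossible, since $\rk(G-v)\le k-1$ by \eqref{eq:split}. So $G\simeq K_k^r$.

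Let $s\ge2$ and $j=k-\binom{k_s}s$. By Theorem~\ref{thm:main}(ii), $G$ contains a clique on a set $U$ of size $k_s$. If $j=0$, there are no other edges. Otherwise delete the vertices outside $U$ one by one, starting with a vertex $v$ whose degree is smallest among them. The links that arise have $\mu_{r-1,s-1}(j)$ edges in total, and their ranks sum to at most $j$. Their disjoint union is therefore extremal of rank $j$. By induction it is a colex segment $C$, up to isolated vertices.

The segment $C$ is connected, and no vertex lies in all of its edges. The first property shows that $G/v$ is the only non-empty link, so every edge not inside $U$ contains $v$. Any other vertex outside $U$ has degree at least that of $v$, and so would lie in every edge of $G/v$. The second property excludes this. Hence $G/v$ is a copy of $C$ inside $U$, and $G$ is a colex segment.
\end{proof}

\section{Tightness of the main result}\label{sec:tight}

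\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Put $w=r-s+1$ and $k_1=n-s+1-t$. For $1\le t\le n-s$, the cascade form of $\binom ns-t$ is
\[
\binom{n-1}s+\binom{n-2}{s-1}+\dots+\binom{n-s+1}2+\binom{k_1}1.
\]
So Corollary~\ref{cor:cascade} gives
\[
\rex(n,t,r,s)=\binom nr-\binom{n-s+1}w+\mu_{w,1}(k_1).
\]
If $t\le n-2r+s-1$, then $k_1\ge2w$, and this is \eqref{eq:gps} by Theorem~\ref{thm:aak}. If $t=n-2r+s$, then $k_1=2w-1$ and $\mu_{w,1}(k_1)=2\binom{2w-2}{w-1}>\binom{k_1}w$. If $t\le n-2r+s-2$, then $k_1\ge2w+1$, and the corollary gives uniqueness.

Finally, let $t=n-2r+s-1$, so that $k_1=2w$. Fix an $(s-1)$-set $S$. For a $w$-graph $L$ on $[n]\setminus S$, let $G_L$ consist of all $r$-sets not containing $S$, together with the sets $S\cup e$ for $e\in L$. By the equality case of \eqref{eq:split},
\[
\rk G_L=\binom ns-(n-s+1)+\rk L.
\]
We may take $L=K_{2w}^w$. We may also take the $w$-graph whose edges have $w-1$ vertices in a fixed $(2w-1)$-set and one vertex in a disjoint pair. Both have $\binom{2w}w$ edges and rank at most $2w$, so both give rank-extremal $r$-graphs. These are not isomorphic, because $S$ is the intersection of the non-edges of $G_L$, and $S$ determines $L$.
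\end{proof}

For $s=1$, Theorem~\ref{thm:aak} shows that the recursion for $\mu_{r,s}$ holds for all $a\ge2r$. It is tempting to expect the same for every $s$, but this is false. The complete $3$-partite $3$-graph with parts of size $3$ has $27$ edges. The columns of its matrix $M_2^3$ span the sums of functions on $[3]^3$ that depend on at most two coordinates. This space has dimension $1+3\cdot2+3\cdot4=19$. Hence
\[
\mu_{3,2}\left(\tbinom62+4\right)\ge27>26=\tbinom63+\mu_{2,1}(4).
\]

\section{Concluding remarks}\label{sec:remarks}

\subsection{Small ranks}
Theorem~\ref{thm:main} falls short of a closed formula for all $n$ and $t$, since it leaves $\mu_{r,s}(j)$ undetermined for $s\ge2$ and bounded $j$. The example above shows that these constants do not simply follow from Theorem~\ref{thm:aak}. Nor can they be avoided by taking $n$ large. For every fixed $j$ and all large $n$,
\[
\rex\left(n,\tbinom{n-1}s-j,r+1,s+1\right)=\tbinom{n-1}{r+1}+\mu_{r,s}(j).
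\]

\subsection{The threshold}
The constant $A$ from our proof is effective but very large. Theorem~\ref{thm:resilience} suggests that the true threshold is close to $2r$.

\begin{problem}
Does Theorem~\ref{thm:main}(i) hold for all $a\ge2r+1$?
\end{problem}

\end{document}
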